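\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sq}{\square}
\newcommand{\ts}{\otimes}
\newcommand{\vphi}{\varphi}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\ut}{\langle t\rangle}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
\newcommand{\sss}[2]{\par\bigskip\noindent(#1) {\it #2}\quad}
\newcommand{\stm}[2]{\par\medskip(#1) {\bf #2.}\quad}
\newcommand{\Pf}{\par\smallskip{\it Proof.}\quad}

\title{\bf A DG category of relative correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hanamura's theorem that relative correspondences
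over a quasi-projective base form a quasi DG category. We do so by
constructing an ordinary DG category, over any field and with integer
coefficients. The only theorems on cycle complexes that we use are
localization and homotopy invariance.
\end{abstract}

A correspondence between smooth projective varieties $X$ and $Y$ over a field
$k$ is a cycle class on $X\times Y$. Two correspondences are composed by
intersecting them on a triple product and projecting. The same rule applies to
elements of Bloch's cycle complexes $\Z(X\times Y)$ if they meet properly, and
a moving lemma shows that enough of them do. Hanamura's category of mixed
motives over $k$ rests on this partially defined composition \cite{HaII}.

Now let $S$ be a quasi-projective variety, and consider smooth varieties with a
projective map to $S$. A relative correspondence is a cycle on $X\times_SY$.
Such cycles can be composed up to rational equivalence \cite{CH}, but they
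cannot always be moved so as to meet properly: take $Y=S=\mathbb A^1$ and
$X=Z=\{0\}$. In \cite{Ha} Hanamura replaced $\Z(X\times_SY)$ by a larger
complex, and composition by a coherent system of zigzags. We first state his
result.

A {\it symbol} is a finite formal sum of pairs $(X,r)$, with $X$ as above and
$r\in\ZZ$. Let $I$ be a finite ordered set with at least two elements, and let
$I^\circ$ be $I$ without its end points. A subset $\Sigma\subset I^\circ$ cuts
$I$ into {\it segments} $I_1,\dots,I_c$, where consecutive segments share a
point of $\Sigma$.

\medskip
{\bf Theorem A} (Hanamura \cite{Ha}).\quad{\it To each sequence of symbols
$(K_i)_{i\in I}$ one can attach a bounded above complex $F(I)$ of free abelian
groups, with the following structure.

{\rm(1)} There are injective quasi-isomorphisms
$$j:\Z_{\dim Y-r'+r}(X\times_SY)\to F((X,r),(Y,r')).$$

{\rm(2)} There are multiple complexes $F(I|\Sigma)$, with $F(I|\emptyset)=F(I)$,
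and maps
$$\begin{array}{ll}
\iota_\Sigma:F(I|\Sigma)\to F(I_1)\ts\cdots\ts F(I_c),&\\
\sigma_{\Sigma\Sigma'}:F(I|\Sigma)\to F(I|\Sigma')&(\Sigma\subset\Sigma'),\\
\vphi_J:F(I|\Sigma)\to F(I-J|\Sigma)&(J\subset I^\circ-\Sigma).
\end{array}$$
The $\iota$ are injective quasi-isomorphisms. The $\sigma$ are surjective
quasi-isomorphisms and are transitive. One has
$\vphi_{J\amalg J'}=\vphi_J\vphi_{J'}$, and $\vphi$ commutes with $\sigma$.
If a subset of $\Sigma$ has segments $I'_a$, then $F(I|\Sigma)$ is contained in
$\bigotimes_aF(I'_a|\Sigma\cap I_a'^{\,\circ})$, compatibly with $\sigma$ and
$\vphi$. We put $\tau_\Sigma=\iota_\Sigma\sigma_{\emptyset\Sigma}$.

{\rm(3)} For disjoint $R,J\subset I^\circ$ with $J\ne\emptyset$, the alternating
sums of the $\sigma$ give an exact sequence
$$F(I|R)\to\bigoplus_{\Sigma\subset J,\ |\Sigma|=1}F(I|R\cup\Sigma)\to\cdots
\to F(I|R\cup J)\to0.$$

{\rm(4)} In the derived category, $j$ and $\tau$ identify $\vphi_J$ with the map
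that applies, at each index in $J$, the composition
$$\psi:\Z(X\times_SY)\ts\Z(Y\times_SZ)\to\Z(X\times_SZ)$$
given by intersection with supports and projection (see \S3).

{\rm(5)} Each $F(I)$ has a basis, and there is a notion of proper intersection
for elements attached to intervals that overlap at most in end points. The
complex $F(I|\Sigma)$ is spanned by the properly intersecting tensors
$\alpha_1\ts\cdots\ts\alpha_c$ of basis elements. More generally, impose
finitely many constraints, each requiring that certain of the $\alpha_a$
intersect properly together with a given properly intersecting family attached
to further intervals. The tensors satisfying them span a quasi-isomorphic
subcomplex of $\bigotimes_aF(I_a)$, called distinguished.

{\rm(6)} A constant sequence has a cocycle $\bDelta(I)\in F(I)$ of degree $0$,
which is the image of the diagonal under $j$ if $|I|=2$. One has
$\tau_\Sigma\bDelta(I)=\bigotimes_a\bDelta(I_a)$ and
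$\vphi_J\bDelta(I)=\bDelta(I-J)$.

{\rm(7)} An order-preserving surjection $\lambda:I'\to I$ induces a map of
complexes $\lambda^*:F(I)\to F(I')$, functorially in $\lambda$. Let
$\ell\in I'^{\,\circ}$ have segments $I'_1,I'_2$, and let
$\lambda_0,\lambda_1,\lambda_2$ be the restrictions of $\lambda$ to
$I'-\{\ell\}$, $I'_1$, $I'_2$, viewed as surjections onto their images. Then
\begin{align*}
\vphi_\ell\lambda^*&=\begin{cases}
\lambda_0^*\vphi_{\lambda(\ell)}&\text{if }\lambda^{-1}\lambda(\ell)=\{\ell\},\\
\lambda_0^*&\text{otherwise,}\end{cases}\\
\tau_\ell\lambda^*x&=\begin{cases}
(\lambda_1^*\ts\lambda_2^*)\tau_{\lambda(\ell)}x&\text{if }\lambda(\ell)\in I^\circ,\\
\bDelta(I'_1)\ts\lambda_2^*x&\text{if }\lambda(\ell)=\min I,\\
\lambda_1^*x\ts\bDelta(I'_2)&\text{if }\lambda(\ell)=\max I.\end{cases}
\end{align*}}

These are the properties summarized in \cite[(2.15)]{Ha} by saying that symbols
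form a {\it quasi DG category}. They are the input for the construction of mixed
motivic sheaves in \cite{HaQ}. We shall prove the following stronger statement.

\medskip
{\bf Theorem B.}\quad{\it The symbols over $S$ are the objects of a DG category
whose complexes of morphisms $F(K,K')$ are free and vanish in positive degrees.
There are injective quasi-isomorphisms $j$ as in {\rm(1)} which take diagonals
to identity morphisms, and which identify composition with $\psi$ in the derived
category.}
\medskip

A DG category gives a quasi DG category, as is observed in \cite{HaQ}, so
Theorem A follows formally. The complexes that we obtain differ from those of
\cite{Ha}. Here is the idea of the construction.

In \S1 we attach three spaces to a smooth variety $V$: the variety itself, the
deformation space $D_V$ of its diagonal, and the open part
$D_V^\circ=V\times\Gm\times V$. Their cycle complexes form an acyclic sequence,
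and this remains true after any base change over $V\times V$. We may therefore
insert arbitrary words in these spaces between $X$ and $Y$ without changing the
cohomology of $\Z(X\times_SY)$. This gives a complex $C(X,Y)$.

In \S2 we keep only the cycles that are equidimensional over $X$. These can
always be composed, and the diagonal is a strict identity. The point is that no
cohomology is lost. In $C(X,X)$ the diagonal is cohomologous to a cycle $\mu_X$
on the word $D_X^\circ$. The two factors $X$ of $D_X^\circ$ are independent of
each other, so composition with $\mu_X$ makes every cycle equidimensional. Thus
one identity, $dh_X=\mu_X-1_X$, settles all questions of general position.

In \S3 we identify the composition with $\psi$, and in \S4 we deduce Theorem A.

The proof in \cite{Ha} also uses localization. In addition it needs a Chow-type
moving lemma for tensor products of cycle complexes, compactifications, \v Cech
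complexes of varying coverings, a bar construction, and a case-by-case
construction of $\lambda^*$. None of these is needed for our construction.

Several ingredients have earlier sources. Deformation to the normal cone is
taken from Fulton \cite{Fu}, and the way we combine it with the unit $t$ and
homotopy invariance follows Rost \cite{Ro}. D\'eglise, Feld and Jin \cite{DFJ}
have made this method homotopy coherent for Gysin maps. We need no multiple
deformation spaces, because each diagonal is deformed separately.
Equidimensional cycles are composed in Friedlander--Voevodsky \cite{FV}. They
underlie the DG categories of Bondarko \cite{Bo}, over a field, and of Levine
\cite{LeS}, for schemes that are smooth and projective over a smooth base.
Adjoining words in acyclic pieces is modelled on Drinfeld's DG quotient
\cite{Dr}. A different approach to relative correspondences uses the six
operations on motives; see Jin \cite{Ji}. We do not use that theory.

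\setcounter{section}{-1}
\section{Basic notions}

\sss{0.1}{Conventions.}
Schemes are quasi-projective over an arbitrary field $k$, and smooth varieties
are equidimensional. Let $\cV$ be a set of representatives for the isomorphism
classes of smooth varieties projective over $S$. We identify each such variety
with its representative by a fixed isomorphism.

Differentials have degree $1$, and
$d(x\ts y)=dx\ts y+(-1)^{|x|}x\ts dy$. Morphisms are composed from left to right.
To pass to the sign convention of \cite{Ha}, replace a product $x\cdot y$ by
$(-1)^{|x||y|}x\cdot y$. Recall that a tensor product of quasi-isomorphisms
between complexes of free abelian groups is a quasi-isomorphism.

\sss{0.2}{Cycle complexes.}
Let $\sq=\mathbb P^1-\{1\}$. A face of $\sq^n$ is obtained by setting some
coordinates, possibly none, equal to $0$ or $\infty$. For a cycle $a$ on
$W\times\sq^n$ with support $|a|$, and a face $G$, put
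$a_G=|a|\cap(W\times G)$. A cycle of dimension $s+n$ is {\it admissible} if
$\dim a_G\le s+\dim G$ for all $G$, where $\dim\emptyset=-\infty$.

Let $\Z_s(W,n)$ be the group of admissible cycles modulo the degenerate ones,
which are the sums of pull-backs along coordinate projections
$\sq^n\to\sq^{n-1}$. It is free on the non-degenerate admissible subvarieties,
which we call {\it generators}. We place it in degree $-n$, and obtain a complex
$\Z_s(W)$ with $\partial=\sum_i(-1)^i(\partial_i^0-\partial_i^\infty)$. The
index $s$ is often omitted. There are external products, proper push-forwards
and flat pull-backs, and the last two commute in Cartesian squares. We use two
theorems of Bloch.

\smallskip
(L) {\it For $A\subset W$ closed, the total complex of
$\Z_s(A)\to\Z_s(W)\to\Z_s(W-A)$ is acyclic.}

(H) {\it For a vector bundle $T\to W$ of rank $e$, the pull-back
$\Z_s(W)\to\Z_{s+e}(T)$ is a quasi-isomorphism.}
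\smallskip

\noindent For (L) see \cite{Bl2}, and \cite[Theorem 1.7]{LeT} for indexing by
dimension. For trivial bundles (H) is \cite[Theorem 2.1]{Bl1}, and the general
case follows from (L) by Noetherian induction. These references use simplices.
The natural comparison with cubes is in \cite[\S4]{LeR}; see also
\cite[\S1.2]{KL}.

\sss{0.3}{Products over a smooth variety.}
Let $Y$ be smooth and let $A\to Y\gets B$ be any morphisms. We say that
$a\in\Z_s(A,m)$ and $b\in\Z_{s'}(B,n)$ {\it meet properly over $Y$} if
$$\dim(a_G\times_Yb_{G'})\le s+s'-\dim Y+\dim G+\dim G'$$
for all faces $G,G'$. The refined Gysin map of the diagonal of $Y$ then gives a
class $\Delta_Y^!(a\times b)$ on $|a|\times_Y|b|$. The dimension of this set is
at most that of the class, so the class is a well-defined cycle
$$a\times_Yb\in\Z_{s+s'-\dim Y}(A\times_YB,\,m+n).$$
If $A$ and $B$ are smooth over $Y$, this is the usual intersection of the
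pull-backs of $a$ and $b$ to $A\times_YB$ \cite[6.2(c), 6.5(b)]{Fu}.

Refined Gysin maps commute with proper push-forward, with flat pull-back, and
with each other \cite[Theorems 6.2, 6.4]{Fu}. Also $\Delta_Y^!(a\times Y)=a$. It
follows that a product with a degenerate factor is degenerate, and that the
following rules hold. Each is an equality of classes on a set of at most their
dimension, and hence an equality of cycles.

\smallskip
(a) Meeting properly is preserved by $\partial$ in either variable, and
$$\partial(a\times_Yb)=\partial a\times_Yb+(-1)^ma\times_Y\partial b.$$

(b) Proper push-forward and flat pull-back along a $Y$-morphism, in either
variable, preserve meeting properly and commute with $\times_Y$.

(c) If one factor is the cycle of a subscheme flat over $Y$, then $a\times_Yb$
is the flat pull-back of the other factor to the fiber product with that
subscheme.

\sss{0.4}{Equidimensional cycles.}
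We call $b\in\Z_{s'}(B,n)$ {\it equidimensional over $Y$} if, for every face
$G'$, all fibers of $b_{G'}\to Y$ have dimension at most $s'-\dim Y+\dim G'$.
This is a condition on the support. Such cycles form a subcomplex spanned by
generators, and they are preserved by proper push-forward and flat pull-back
along $Y$-morphisms.

\stm{0.4.1}{Lemma}{\it Let $b$ be equidimensional over $Y$.

{\rm(1)} Every $a\in\Z(A,m)$ meets $b$ properly over $Y$.

{\rm(2)} If $A$ also maps to a smooth variety $X$, and $a$ is equidimensional
over $X$, then so is $a\times_Yb$.

{\rm(3)} If $B$ also maps to a smooth variety $Y'$, and $c$ is equidimensional
over $Y'$, then $(a\times_Yb)\times_{Y'}c=a\times_Y(b\times_{Y'}c)$.}

\Pf The fibers of $a_G\times_Yb_{G'}\to a_G$ have dimension at most
$s'-\dim Y+\dim G'$. This gives (1) and (2). Since Gysin maps commute, both
sides of (3) represent $\Delta_Y^!\Delta_{Y'}^!(a\times b\times c)$ on
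$|a|\times_Y|b|\times_{Y'}|c|$. By the same bound on fibers, the dimension of
this set is at most that of the class.

\section{The deformation complexes $C(X,Y)$}

\sss{1.1}{The deformation space of the diagonal.}
Let $V$ be a smooth variety and $\mathcal I$ the ideal of its diagonal. With
$\mathcal I^n=\mathcal O$ for $n\le0$, put
$$D_V=\Spec_{V\times V}\bigoplus_{n\in\ZZ}\mathcal I^nt^{-n};$$
see \cite[Chapter 5]{Fu} or \cite[\S10]{Ro}. There are projections
$p_1,p_2:D_V\to V$ and a flat map $t:D_V\to\mathbb A^1$. The open set $t\ne0$ is
$D_V^\circ=V\times\Gm\times V$. The divisor $t=0$ is the tangent bundle $T_V$,
on which $p_1$ and $p_2$ both equal the bundle projection. The maps
$(p_i,t):D_V\to V\times\mathbb A^1$ are smooth, as one checks on the fibers of
$t$.

In a fiber product involving $D_V$ or $D^\circ_V$, we use $p_1$ towards the left
and $p_2$ towards the right. For any morphisms $A\to V\gets B$, consider
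$$\Z_s(A\times_VB)\xrightarrow{\nu}\Z_{s+\dim V}(A\times_VD_V\times_VB)
\xrightarrow{\res}\Z_{s+\dim V}(A\times\Gm\times B).\eqno{(1.1.a)}$$
Here $\res$ is restriction to $t\neq0$. The map $\nu$ is pull-back to the locus
$t=0$, which is a vector bundle over $A\times_VB$, followed by push-forward from
that locus. We have $\res\circ\nu=0$, and (L) and (H) give at once:

\stm{1.1.1}{Lemma}{\it The total complex of {\rm(1.1.a)} is acyclic.}

\sss{1.2}{The complex $C(X,Y)$.}
For each $V\in\cV$ we introduce three {\it letters} $L$, each with a degree
$|L|$ and a weight $e(L)$:
$$\begin{array}{c|ccc}
L&V&D_V&D_V^\circ\\ \hline
|L|&-1&0&1\\
e(L)&0&\dim V&\dim V
\end{array}$$
A {\it word} is a finite sequence $w=L_1\cdots L_\ell$ of letters, possibly
empty. Its degree $|w|$ and weight $e(w)$ are the sums of those of its letters.
For $X,Y\in\cV$ put
$$XwY=X\times_SL_1\times_S\cdots\times_SL_\ell\times_SY,\qquad
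C_s(X,Y)=\bigoplus_w\Z_{s+e(w)}(XwY).$$
The element given by $a\in\Z(XwY,n)$ is written $[w;a]$ and has degree $|w|-n$.

Define an operation $\delta_i$ on the $i$-th letter as follows, where $u$ is a
word of length $i-1$:
\begin{align*}
\delta_i[uVv;a]&=[uv;\pi_*a]-[uD_Vv;\nu a],\\
\delta_i[uD_Vv;a]&=[uD_V^\circ v;\res a],\\
\delta_i[uD_V^\circ v;a]&=0.
\end{align*}
Here $\nu$ and $\res$ are the maps (1.1.a) for $A=XuV$ and $B=VvY$. The map
$\pi$ forgets the factor $V$. It is a base change of $V\to S$, so it is proper.
Set
$$d[w;a]=(-1)^{|w|}[w;\partial a]+\sum_i(-1)^{|L_1\cdots L_{i-1}|}\delta_i[w;a].$$

Then $dd=0$. Indeed, each $\delta_i$ commutes with $\partial$ and raises the
degree of the word by one, so the mixed terms cancel. Operations on two
different letters commute by functoriality and base change, and the two orders
occur with opposite signs. Two successive operations on the same letter give
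zero, since $\res\circ\nu=0$.

The empty word gives a subcomplex $\Z_s(X\times_SY)\subset C_s(X,Y)$. We write
$a$ for $[\emptyset;a]$.

\stm{1.2.1}{Proposition}{\it The inclusion $\Z_s(X\times_SY)\subset C_s(X,Y)$ is
a quasi-isomorphism.}

\Pf The words of length at most $\ell$ span a subcomplex $C^{(\ell)}$, and these
subcomplexes exhaust $C(X,Y)$. So it suffices to show that
$C^{(\ell)}/C^{(\ell-1)}$ is acyclic for $\ell\ge1$. Filter this quotient by the
degree of the tail $L_2\cdots L_\ell$. The filtration is finite. Its graded
pieces are direct sums, over $V$ and over tails $v$, of the complexes spanned by
the three words $Vv$, $D_Vv$, $D_V^\circ v$. Up to shift and signs, such a
complex is the total complex of (1.1.a) for $A=X\times_SV$ and $B=VvY$. It is
acyclic by (1.1.1).

\section{Function complexes $F(X,Y)$}

\sss{2.1}{Composition.}
Let $x=[u;a]\in C_s(X,Y)$ and $y=[v;b]\in C_{s'}(Y,Z)$, with $a\in\Z(XuY,m)$. If
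$a$ and $b$ meet properly over $Y$, define
$$x\cdot y=(-1)^{m|v|}\,[uv;\pi_*(a\times_Yb)]\in C_{s+s'-\dim Y}(X,Z),$$
where $\pi:(XuY)\times_Y(YvZ)\to XuvZ$ is the proper map that forgets $Y$. We
have
$$d(x\cdot y)=dx\cdot y+(-1)^{|x|}x\cdot dy.\eqno{(2.1.a)}$$
For the terms in $\partial$ this follows from (0.3)(a), and for the terms in
$\delta_i$ from (0.3)(b) and base change. The signs agree because they are the
usual ones for a tensor $w\ts a$.

Let $E_s(X,Y)\subset C_s(X,Y)$ be spanned by the $[w;a]$ with $a$
equidimensional over the first factor $X$. By (0.4) it is a subcomplex. By
(0.4.1) the product gives maps of complexes
$$C(X,Y)\ts E(Y,Z)\to C(X,Z),\qquad E(X,Y)\ts E(Y,Z)\to E(X,Z).$$
The second is associative, by (0.4.1)(3) and (0.3)(b). The diagonal
$\Delta_X\subset X\times_SX$ gives a cocycle $1_X\in E_{\dim X}(X,X)$, which is
a two-sided identity by (0.3)(c).

\sss{2.2}{Moving the diagonal.}
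Let $\Gamma_X\subset D_X\times\sq$ be the graph of $t$ over the open set
$t\ne1$. Let $\ut\subset\Gm\times\sq$ be defined in the same way. Then
$\Gamma_X\in\Z_{2\dim X}(D_X,1)$, $\ut\in\Z_0(\Gm,1)$, and
$$\partial\Gamma_X=-T_X,\qquad\res\Gamma_X=X\times\ut\times X,\qquad
\partial\ut=0.$$
Through either $p_i$, the varieties $\Gamma_X$ and $T_X$ are smooth over $X$, of
relative dimensions $\dim X+1$ and $\dim X$. So $\Gamma_X$ is equidimensional
over $X$ in both ways.

For $L=X,D_X,D_X^\circ$ let $\epsilon:L\to X\times_SL\times_SX$ be the closed
immersion $z\mapsto(p_1z,z,p_2z)$, where $p_i$ is the identity if $L=X$. Define
elements of $C_{\dim X}(X,X)$, of degrees $-1$ and $0$, by
$$h_X=[D_X;\epsilon_*\Gamma_X]-[X;\epsilon_*X],\qquad
\mu_X=[D_X^\circ;\epsilon_*\res\Gamma_X].$$
The definition of $d$ gives
$$d[D_X;\epsilon_*\Gamma_X]=\mu_X-[D_X;\epsilon_*T_X],\qquad
d[X;\epsilon_*X]=1_X-[D_X;\epsilon_*T_X].$$
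Therefore
$$dh_X=\mu_X-1_X.\eqno{(2.2.a)}$$

\stm{2.2.1}{Proposition}{\it The inclusion $E(X,Y)\subset C(X,Y)$ is a
quasi-isomorphism.}

\Pf The cycles in $h_X$ and $\mu_X$ are equidimensional over the last factor
$X$. So $h_X\cdot x$ and $\mu_X\cdot x$ are defined for every $x\in C(X,Y)$. By
(2.1.a) and (2.2.a),
$$d(h_X\cdot x)+h_X\cdot dx=\mu_X\cdot x-x.\eqno{(2.2.b)}$$
These cycles are also equidimensional over the first factor, so
$h_X\cdot E(X,Y)\subset E(X,Y)$.

We have $XD_X^\circ wY=(X\times_SX)\times\Gm\times(XwY)$, and the cycle in
$\mu_X$ is $\Delta_X\times\ut\times\Delta_X$. Hence, by (0.3)(c),
$$\mu_X\cdot[w;a]=(-1)^{|w|}[D_X^\circ w;\ \Delta_X\times\ut\times a].
\eqno{(2.2.c)}$$
This cycle is the product of $X$ with an admissible cycle, so it is
equidimensional over $X$. Thus $\mu_X\cdot C(X,Y)\subset E(X,Y)$. Now (2.2.b)
shows that $C(X,Y)/E(X,Y)$ is contractible.

\sss{2.3}{The map $j$.}
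The map $a\mapsto\mu_X\cdot a$ takes $\Z(X\times_SY)$ into $E(X,Y)$, but it does
not take the diagonal to $1_X$. We correct it by a homotopy. Let $q$ be the
projection of the graded group $\Z(X\times_SY)$ which kills the generators that
are equidimensional over $X$ and fixes the others. Put
$$j(a)=a+d(h_X\cdot qa)+h_X\cdot q\partial a.$$

\stm{2.3.1}{Proposition}{\it The map $j$ is an injective quasi-isomorphism
$\Z_s(X\times_SY)\to E_s(X,Y)$, and $j(\Delta_X)=1_X$. As a map to $C(X,Y)$ it is
homotopic to the inclusion. As a map to $E(X,Y)$ it is homotopic to
$a\mapsto\mu_X\cdot a$.}

\Pf By its definition $j$ is a map of complexes to $C(X,Y)$, homotopic to the
inclusion. Equidimensional cycles form a subcomplex, so
$q\partial=q\partial q$. With (2.2.b) this gives
$$j(a)=(1-q)a+\mu_X\cdot qa-h_X\cdot(1-q)\partial qa.$$
All three terms lie in $E(X,Y)$, and $j(a)=a$ if $a$ is equidimensional. By
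(1.2.1) and (2.2.1), $j$ is a quasi-isomorphism to $E(X,Y)$. By (2.2.b), the map
$a\mapsto h_X\cdot(1-q)a$ is a homotopy in $E(X,Y)$ between $j$ and
multiplication by $\mu_X$.

The components of $j(a)$ on the words $\emptyset$ and $D_X^\circ$ are $(1-q)a$
and $\Delta_X\times\ut\times qa$. They determine $a$, because for a generator
$b$ the components of $\Delta_X\times\ut\times b$ dominate $b$ and are
non-degenerate. So $j$ is injective.

\sss{2.4}{The DG category of symbols.}
Let $F_s(X,Y)\subset E_s(X,Y)$ be spanned by the elements of negative degree and
the cocycles of degree $0$. It is degreewise free, being a subgroup of a free
abelian group. These subcomplexes are closed under the product and contain the
image of $j$. By (2.3.1), $j:\Z_s(X\times_SY)\to F_s(X,Y)$ is an injective
quasi-isomorphism. Put
$$F((X,r),(Y,r'))=F_{\dim Y-r'+r}(X,Y),$$
and extend this to sums of symbols by matrices. By (2.1) we obtain a DG
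category. This proves Theorem B except for the assertion about $\psi$.

\section{Composition and intersection with supports}

\sss{3.1}{The refined product.}
Let $Y$ be smooth and let $A\to Y\gets B$ be morphisms. Let $N(A,B)$ be the
total complex of the map $\res$ in (1.1.a). Thus
$$N(A,B)=\Z(A\times_YD_Y\times_YB)\oplus\Z(A\times\Gm\times B)[-1],$$
with $d(y,z)=(\partial y,\ \res y-\partial z)$. There are maps of complexes
$$\Z(A)\ts\Z(B)\xrightarrow{\ \theta\ }N(A,B)\xleftarrow{\ \nu\ }\Z(A\times_YB),$$
where $\theta(a\ts b)=(0,\,(-1)^ma\times\ut\times b)$ for $a\in\Z(A,m)$. Both
commute with restriction to open subschemes of $A$ and $B$, and with
push-forward from closed subschemes. By (1.1.1), $\nu$ is a quasi-isomorphism.
In the derived category we put $\gamma=\nu^{-1}\theta$.

For $A=X\times_SY$ and $B=Y\times_SZ$ we define
$$\psi=\pi_*\gamma:\Z(X\times_SY)\ts\Z(Y\times_SZ)\to\Z(X\times_SZ),$$
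where $\pi$ forgets $Y$. We check in (3.3) that this is the map $\psi$ of
\cite{Ha}.

\bigskip\noindent(3.2) {\bf Proposition.}\quad{\it The map
$a\ts b\mapsto j(a)\cdot j(b)$ equals $j\psi$ in the derived category.}

\Pf It suffices to compare the two maps after the quasi-isomorphism
$F(X,Z)\subset C(X,Z)$. The product is defined on $C(X,Y)\ts E(Y,Z)$. So by
(2.3.1) and (2.2.c) the first map is homotopic to
$$a\ts b\mapsto a\cdot(\mu_Y\cdot b)=(-1)^m[D_Y^\circ;\ a\times\ut\times b].$$
The words $D_Y$ and $D_Y^\circ$ span a subcomplex of $C(X,Z)$ equal to $N(A,B)$,
and the displayed map is $\theta=\nu\gamma$. For $z\in\Z(A\times_YB)$ we have
$$d[Y;z]+[Y;\partial z]=\pi_*z-[D_Y;\nu z].$$
Hence $\nu$ is homotopic to $\pi_*$, and so to $j\pi_*$, as a map to $C(X,Z)$.
This proves the proposition, and with it Theorem B.

\sss{3.3}{Comparison with the \v Cech product.}
Let $M\to Y\gets M'$ be morphisms, and let $A\subset M$, $B\subset M'$ be closed
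with complements $U$, $U'$. For schemes $P,P'$ over $Y$ put
$$\cT(P,P')=\Z(P)\ts\Z(P'),\qquad\cP(P,P')=\Z(P\times_YP').$$
Let $\kappa:\hat\cT\to\cT$ be the inclusion of the subcomplex spanned by pairs of
generators that meet properly over $Y$. Let $\rho:\hat\cT\to\cP$ be the product
$\times_Y$. For $\Phi=\hat\cT,\cT,\cP,N$, write $\Phi^\sharp$ for the total
complex of the restriction maps
$$\Phi(M,M')\to\Phi(U,M')\oplus\Phi(M,U')\to\Phi(U,U').$$
For $\Phi=\cT,\cP,N$, push-forward gives a quasi-isomorphism
$i:\Phi(A,B)\to\Phi^\sharp$, by (L) applied in each variable.

Take $M=X\times Y$ and $M'=Y\times Z$, with $A=X\times_SY$ and $B=Y\times_SZ$.
Then $\hat\cT^\sharp$ and $\cP^\sharp$ are the restricted tensor product and the
\v Cech complex of \cite[(1.9)]{Ha}. The composition of \cite[(2.4)]{Ha} is the
zigzag
$$\cT(A,B)\xrightarrow{\ i\ }\cT^\sharp\xleftarrow{\ \kappa\ }\hat\cT^\sharp
\xrightarrow{\ \rho\ }\cP^\sharp\xleftarrow{\ i\ }\cP(A,B)$$
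followed by $\pi_*$. A moving lemma is used there to invert $\kappa$. The next
statement, which needs no moving lemma, shows that the zigzag is $\gamma$.

\stm{3.3.1}{Proposition}{\it In the derived category,
$i^{-1}\rho=\gamma\,i^{-1}\kappa$ as maps $\hat\cT^\sharp\to\cP(A,B)$.}

\Pf The maps $\theta$ and $\nu$ commute with $i$. So it suffices to give a
homotopy between $\theta\kappa$ and $\nu\rho$ on $\hat\cT(P,P')$ that commutes
with restriction to open subschemes.

Let $a\in\Z_s(P,m)$ and $b\in\Z_{s'}(P',n)$ meet properly over $Y$. The cycle
$\Gamma_Y\times_Yb$ is defined, since $\Gamma_Y$ is equidimensional. We claim
that it meets $a$ properly. Given faces $G,G'$, put $g=s+s'+\dim G+\dim G'$, and
consider $a_G\times_Y\Gamma_Y\times_Yb_{G'}$. Its part $t\ne0$ is
$a_G\times\ut\times b_{G'}$, of dimension at most $g+1$. Its face $t=0$ is a
vector bundle of rank $\dim Y$ over $a_G\times_Yb_{G'}$, of dimension at most
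$g$. Its face $t=\infty$ is empty. This proves the claim, and we may put
$$\eta(a\ts b)=\bigl((-1)^ma\times_Y(\Gamma_Y\times_Yb),\ 0\bigr)\in N(P,P').$$
By (0.3)(b) and (c), $\eta$ commutes with restriction, and
$$a\times_Y(T_Y\times_Yb)=\nu(a\times_Yb),\qquad
\res\bigl(a\times_Y(\Gamma_Y\times_Yb)\bigr)=a\times\ut\times b.$$
Since $\partial\Gamma_Y=-T_Y$, rule (0.3)(a) now gives
$d\eta+\eta d=\theta\kappa-\nu\rho$.

\section{Distinguished subcomplexes and diagonals}

We now deduce Theorem A. Part (1) is contained in Theorem B.

\sss{4.1}{The complexes $F(I|\Sigma)$.}
For $I=\{1,\dots,n\}$ put
$$F(I)=F(K_1,K_2)\ts\cdots\ts F(K_{n-1},K_n),\qquad
F(I|\Sigma)=F(I_1)\ts\cdots\ts F(I_c).$$
These complexes are free and bounded above. Each $F(I|\Sigma)$ is $F(I)$ with
its factors grouped according to $\Sigma$. Let $\iota$ and $\sigma$ be the
identity maps, and let $\vphi_J$ multiply the two factors adjacent to each index
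in $J$. Then (2) follows from associativity, and (4) from (3.2) and (3.3.1). The
sequence in (3) is the tensor product of $F(I)$ with the augmented cochain
complex of the simplex with vertex set $J$. The latter is contractible, so (3)
holds.

\sss{4.2}{Proper intersection.}
In negative degrees $F(X,Y)$ has the basis formed by the $[w;a]$ with $a$ an
equidimensional generator. In degree $0$ choose a basis. Direct sums and tensor
products then give bases of all the $F(I)$.

A family of basis elements, attached to intervals that overlap at most in end
points, has one tensor factor for each step $(i,i+1)$ of these intervals. Call
the family {\it properly intersecting} if
$$\dim\bigl((a_1)_{G_1}\times_{X_2}\cdots\times_{X_p}(a_p)_{G_p}\bigr)
\le\sum_{i=1}^p(s_i+\dim G_i)-\sum_{i=2}^p\dim X_i$$
for all composable components $a_i\in\Z_{s_i}(X_iw_iX_{i+1})$ of factors at
consecutive steps, and all faces $G_i$. For general elements, impose this on the
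basis elements that occur in them. This is the usual condition of expected
dimension.

Each $a_i$ is equidimensional over $X_i$, so the inequality always holds, by
induction on $p$ as in (0.4.1). Hence every constraint is satisfied by every
tensor, and every distinguished subcomplex is the whole tensor product. This
proves (5).

\sss{4.3}{Diagonal cycles and the maps $\lambda^*$.}
For a constant sequence put $\bDelta(I)=1\ts\cdots\ts1$. Then (6) follows from
$j(\Delta_X)=1_X$ and $1\cdot1=1$.

Let $\lambda:I'\to I$ be an order-preserving surjection. The steps of $I'$ that
$\lambda$ does not collapse correspond bijectively to the steps of $I$. Let
$\lambda^*$ keep the tensor factors at those steps and insert an identity
morphism at each collapsed step. Identities are cocycles of degree $0$, so
$\lambda^*$ is a map of complexes, and it is functorial in $\lambda$.

If $\lambda^{-1}\lambda(\ell)=\{\ell\}$, then $\vphi_\ell$ multiplies the same
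two factors as $\vphi_{\lambda(\ell)}$. Otherwise one of the factors adjacent to
$\ell$ is an inserted identity, and $\vphi_\ell$ removes it. This gives the
first formula in (7). The second holds because $\tau_\ell$ only groups the
factors into those before $\ell$ and those after it. The proof of Theorem A is
complete.

\begin{thebibliography}{99}

\bibitem{Bl1} Bloch, S.: Algebraic cycles and higher $K$-theory, Adv. in Math.
61 (1986), 267--304.

\bibitem{Bl2} Bloch, S.: The moving lemma for higher Chow groups, J. Algebraic
Geom. 3 (1994), 537--568.

\bibitem{Bo} Bondarko, M.: Differential graded motives: weight complex, weight
filtrations and spectral sequences for realizations; Voevodsky versus Hanamura,
J. Inst. Math. Jussieu 8 (2009), 39--97.

\bibitem{CH} Corti, A. and Hanamura, M.: Motivic decomposition and intersection
Chow groups I, Duke Math. J. 103 (2000), 459--522.

\bibitem{DFJ} D\'eglise, F., Feld, N. and Jin, F.: Homotopy coherent Gysin
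functoriality, arXiv:2605.01855.

\bibitem{Dr} Drinfeld, V.: DG quotients of DG categories, J. Algebra 272 (2004),
643--691.

\bibitem{FV} Friedlander, E. and Voevodsky, V.: Bivariant cycle cohomology, in
Cycles, Transfers, and Motivic Homology Theories, Ann. of Math. Studies 143
(2000), 138--187.

\bibitem{Fu} Fulton, W.: Intersection Theory, Springer-Verlag, 1984.

\bibitem{HaII} Hanamura, M.: Mixed motives and algebraic cycles II, Invent.
Math. 158 (2004), 105--179.

\bibitem{Ha} Hanamura, M.: Cycle theory of relative correspondences,
arXiv:1401.0141.

\bibitem{HaQ} Hanamura, M.: Quasi DG categories and mixed motivic sheaves,
arXiv:1401.0144.

\bibitem{Ji} Jin, F.: Borel--Moore motivic homology and weight structure on
mixed motives, arXiv:1502.03956.

\bibitem{KL} Krishna, A. and Levine, M.: Additive higher Chow groups of schemes,
arXiv:math/0702138.

\bibitem{LeR} Levine, M.: Bloch's higher Chow groups revisited, Ast\'erisque 226
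(1994), 235--320.

\bibitem{LeT} Levine, M.: Techniques of localization in the theory of algebraic
cycles, J. Algebraic Geom. 10 (2001), 299--363.

\bibitem{LeS} Levine, M.: Smooth motives, arXiv:0807.2265.

\bibitem{Ro} Rost, M.: Chow groups with coefficients, Doc. Math. 1 (1996),
319--393.

\end{thebibliography}

\end{document}
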